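\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restateA}{Theorem \ref{t.classes}}
\newtheorem*{restateB}{Theorem \ref{t.kr}}
\newtheorem*{restateC}{Theorem \ref{t.exponent}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cy}{\mathcal Y}

\title[Rainbow independent sets and forbidden subgraphs]{Rainbow independent sets in graphs with forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_\cc(n,m)$ be the number of independent $n$-sets needed to force a rainbow independent $m$-set in a graph from the class $\cc$. Aharoni, Briggs, Kim and Kim showed that for $H$-free graphs $f(n,n)$ is always finite exactly when $H$ is $K_r$ or $K_r^-$, with a doubly exponential bound for $K_r^-$. We characterize finiteness for arbitrary classes, and replace the doubly exponential bound by $O(n^{r-1})$. For $K_r^-$-free graphs we determine $f(n,m)$ up to a polylogarithmic factor when $n\ge m^2$, and show that it equals a Ramsey number when $n$ is larger still. For $n=m$ a factor of $n^{1+o(1)}$ remains. We prove that for $r=4$ the true exponent is the reciprocal of the Erd\H{o}s--Hajnal exponent of the diamond.
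\end{abstract}

\maketitle

\section{Introduction}

We ask how many independent sets in a graph are needed to force a rainbow one.

\begin{definition}
Let $F_1,\dots,F_k$ be sets, with repetitions allowed. A set $X$ is \emph{rainbow} for them if there is an injection $\phi:X\to[k]$ with $x\in F_{\phi(x)}$ for all $x\in X$. The indices are called \emph{colours}, and $F_j$ is \emph{represented} if $j\in\phi(X)$.
\end{definition}

Graphs are finite and simple, and logarithms are natural. The notation $H<G$ means that $H$ is isomorphic to an induced subgraph of $G$; otherwise $G$ is \emph{$H$-free}. Two vertices \emph{touch} if they are equal or adjacent. We write $N(v)$ for the neighbourhood of $v$, and $N[A]$ for the set of vertices touching a vertex of $A$. As usual, $\alpha$ and $\omega$ are the independence and clique numbers, and $R(s,m)$ is the Ramsey number.

The following parameters were introduced by Aharoni, Briggs, Kim and Kim \cite{ABKK}. For $m\le n$, the number $f_G(n,m)$ is the least $k$ such that any $k$ independent $n$-sets of $G$ have a rainbow independent $m$-set. Its supremum over the graphs in a class $\cc$ is $f_\cc(n,m)$. Allowing only pairwise disjoint $n$-sets gives $f'_\cc(n,m)$. As in \cite{KKK}, a class $\cc$ has the \emph{rainbow property} if $f_\cc(n,n)<\infty$ for all $n$.

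The following classes and graphs appear throughout.
\begin{enumerate}[1.]
\item $\cf(\ch)$: the graphs that are $H$-free for every $H\in\ch$. We write $\cf(H)$ when $\ch=\{H\}$.
\item $K_r^-$: the graph $K_r$ minus an edge. The \emph{diamond} is $K_4^-$.
\item $G_{t,\ell}$: the graph on $\mathbb Z_{t\ell}$ joining vertices at cyclic distance less than $t$.
\item $P_{t,\ell}$: the graph on $\{0,\dots,t\ell-1\}$ joining vertices that differ by less than $t$.
\end{enumerate}

\begin{example}[\cite{ABKK}]\label{e.cycle}
Let $\ell\ge2$. The independent $\ell$-sets of $G_{t,\ell}$ are the $t$ residue classes modulo $t$. If each is taken $\ell-1$ times, none is rainbow. Hence $f_{G_{t,\ell}}(\ell,\ell)>t(\ell-1)$.
\end{example}

The main theorem of \cite{ABKK} on forbidden subgraphs says that $\cf(H)$ has the rainbow property if and only if $H$ is some $K_r$ or $K_r^-$. We strengthen it in two directions. First, in any class whatsoever, Example~\ref{e.cycle} is the only obstruction.

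\begin{restateA}
A class $\cc$ has the rainbow property if and only if for every $\ell\ge2$ there is $t$ such that all graphs in $\cc$ are $G_{t,\ell}$-free.
\end{restateA}

For finitely many forbidden subgraphs this becomes a finite test. In that case $f(n,n)\le\exp(n^{O(1)})$ whenever the test is passed, and two forbidden subgraphs can already give exponential growth. We also answer a question of Kim, Kim and Kwon \cite{KKK} on powers of nowhere dense graphs.

Second, for a single forbidden subgraph the growth is polynomial. The case $H=K_r$ was settled in \cite{ABKK}. For $H=K_r^-$ the upper bound there is doubly exponential, and the lower bound is $R(r-1,m)$.

\begin{restateB}[abridged]
Let $r\ge4$ and $2\le m\le n$. Then
\[
f_{\cf(K_r^-)}(n,m)\le C_r\Big(1+\frac{m^2}{n}\Big)\frac{m^{r-2}}{(\log m)^{r-3}},
\]
where $C_r$ depends only on $r$. If $n\ge m+\binom{R(r-1,m)}{r-2}$, then $f_{\cf(K_r^-)}(n,m)=R(r-1,m)$.
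\end{restateB}

For $n\ge m^2$ this is sharp up to a polylogarithmic factor, and for $r=4$ up to a constant factor. For $n=m$ it puts the exponent between $r-2$ and $r-1$. We have not been able to find the exact exponent. Our last theorem identifies it for $r=4$ with a classical quantity. Let $\gamma\in[2,3]$ be the reciprocal of the Erd\H{o}s--Hajnal exponent of the diamond (see Section~\ref{s.diamond}), and let
\[
\phi_r=\limsup_{n\to\infty}\frac{\log f_{\cf(K_r^-)}(n,n)}{\log n}.
\]

\begin{restateC}
We have $\phi_4=\gamma$, and $r-2\le\phi_r\le r-4+\gamma$ for all $r\ge4$.
\end{restateC}

\section{Known bounds for rainbow independent sets}

The subject began with line graphs. By a theorem of Drisko \cite{Dr}, extended by Aharoni and Berger \cite{AB}, any $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. For hypergraphs of fixed uniformity, Munh\'a Correia, Sudakov and Tomon \cite{CST} proved a polynomial bound, and Pohoata, Sauermann and Zakharov \cite{PSZ} found the order of magnitude. Graphs of bounded degree were studied in \cite{ABKK} and by Kim and Lew \cite{KL}.

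For forbidden induced subgraphs, the starting point is the following.

\begin{theorem}[{\cite[Section 3]{ABKK}}]\label{t.abkk}
The class $\cf(H)$ has the rainbow property if and only if $H$ is $K_r$ or $K_r^-$ for some $r$. For $2\le m\le n$ and $r\ge3$,
\[
R(r-1,m)=f'_{\cf(K_{r-1})}(n,m)=f_{\cf(K_{r-1})}(n,m)\le f'_{\cf(K_r^-)}(n,m).
\]
\end{theorem}

The same paper observes that $f_{\cf(K_3^-)}(n,n)=n$. For $r\ge4$ its proof gives $f_{\cf(K_r^-)}(n,n)\le n!\,\rho^n$, where $\rho$ is the Ramsey number for cliques of size $\max(n,r-1)$ in $2^{n^2}$ colours. We know of no later improvement.

Kim, Kim and Kwon \cite{KKK} proved the rainbow property for the $d$-th powers of the graphs in a class of bounded expansion. They asked whether this extends to nowhere dense classes.

The lower bound in Theorem~\ref{t.abkk} is now well understood. Kim \cite{Kim} proved that $R(3,m)=\Omega(m^2/\log m)$. The next result is due to Mattheus and Verstraete \cite{MV} for $s=4$, and to Brada\v c \cite{Br} in general.

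\begin{theorem}\label{t.ramsey}
For fixed $s\ge3$, $R(s,m)=\Omega\big(m^{s-1}/(\log m)^{2s-4}\big)$.
\end{theorem}

For upper bounds we use a theorem of Alon, Krivelevich and Sudakov.

\begin{theorem}[\cite{AlKS}]\label{t.sparse}
There is a constant $C_0\ge1$ with the following property. Let $2\le\lambda\le d$. If a graph has maximum degree at most $d$, and every neighbourhood spans at most $d^2/\lambda$ edges, then its chromatic number is at most $C_0d/\log\lambda$.
\end{theorem}

\section{Classes with the rainbow property}

The aim of this section is the following characterization.

\begin{theorem}\label{t.classes}
A class $\cc$ has the rainbow property if and only if for every $\ell\ge2$ there is $t$ such that all graphs in $\cc$ are $G_{t,\ell}$-free.
\end{theorem}

Let $\ell\ge2$. Write $(i,x)$ for the vertex $it-x$ of $G_{t,\ell}$ or $P_{t,\ell}$, where $i\in[\ell]$ and $x\in[t]$. For $x\le x'$,
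\begin{equation}\label{eq.touch}
(i,x)\text{ touches }(i',x')\iff i'=i,\ \text{ or }\ i'=i+1\text{ and }x<x'.
\end{equation}
Here $i+1$ is taken modulo $\ell$ in $G_{t,\ell}$, but not in $P_{t,\ell}$. In particular $G_{t,\ell}<G_{t+1,\ell}$. In both graphs, distinct vertices have distinct closed neighbourhoods.

As in \cite{ABKK}, we encode a pair of independent sets by a digraph and apply Ramsey's theorem. The difference is that we record only a shortest directed cycle of the digraph. This identifies the obstruction and reduces the number of Ramsey colours.

\begin{lemma}\label{l.cycle}
Let $h\ge2$, and let $G$ be $G_{t,\ell}$-free for all $2\le\ell\le h$. Suppose that $n\le h$ or that $G$ is $P_{t,h}$-free. Then $f_G(n,n)\le\rho^{3n}$, where
\[
\rho=c^{cs},\qquad c=3n^h,\qquad s=\max(t,n).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and $k=\rho^{3n}$. Suppose that the independent sets $I_j=\{v_{j,1},\dots,v_{j,n}\}$, $j\in[k]$, have no rainbow independent $n$-set.

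For $j<j'$ let $D_{jj'}$ be the digraph on $[n]$ having an arc $ab$ when $v_{j,a}$ touches $v_{j',b}$. Loops are allowed. Assign a type to the pair $j<j'$ by the first of the following rules that applies.
\begin{enumerate}[(a)]
\item If some vertex of $I_j$ touches at most one vertex of $I_{j'}$, the type is ``good''.
\item If some $a$ has no loop in $D_{jj'}$, the type is one such $a$.
\item Otherwise every $a$ has a loop and a second outgoing arc. Choose a shortest directed cycle $a_1\dots a_\ell$ with $\ell\ge2$. The type is $(\text{cycle};a_1,\dots,a_\ell)$ if $\ell\le h$, and $(\text{path};a_1,\dots,a_h)$ if $\ell>h$.
\end{enumerate}
There are at most $1+n+\dots+n^h+n^h\le c$ types. By the standard bound in Ramsey's theorem, any $\rho$ indices include $s$ indices $j_1<\dots<j_s$ all of whose pairs have the same type. We claim that this type is good.

If the type is $a$, then the vertices $v_{j_x,a}$, $x\in[n]$, form a rainbow independent set, a contradiction. Suppose it is $(\text{cycle};a_1,\dots,a_\ell)$. Since the cycle is shortest, the only arcs among its vertices are the loops and the arcs $a_ia_{i+1}$. By \eqref{eq.touch}, two vertices of $G_{t,\ell}$ touch if and only if their images under $(i,x)\mapsto v_{j_x,a_i}$ do. Two vertices with the same image would have the same closed neighbourhood, so the map is injective. Thus $G_{t,\ell}<G$, a contradiction. In the same way a path type gives $P_{t,h}<G$. It also requires $n\ge\ell>h$, so it too is impossible.

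Hence any $\rho$ indices contain a good pair. By averaging, at least $\binom k2/\binom\rho2$ pairs are good. So there are $j$ and $v\in I_j$ such that $v$ touches at most one vertex of $I_{j'}$ for at least
\[
\frac{1}{kn}\binom k2\Big/\binom\rho2\ \ge\ \frac{k}{n\rho^2}\ \ge\ \rho^{3(n-1)}
\]
indices $j'>j$. For these indices $|I_{j'}\setminus N[v]|\ge n-1$. Since $\rho$ increases with $n$, the induction hypothesis gives a rainbow independent $(n-1)$-set for the sets $I_{j'}\setminus N[v]$. Adding $v$ in colour $j$ yields a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.classes}]
If the condition fails for $\ell$, then $f_\cc(\ell,\ell)=\infty$ by Example~\ref{e.cycle}. Suppose it holds, and let $n\ge2$. As $G_{t,\ell}<G_{t+1,\ell}$, a single $t$ works for all $2\le\ell\le n$. Now apply Lemma~\ref{l.cycle} with $h=n$.
\end{proof}

\subsection{Finitely many forbidden subgraphs}

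\begin{theorem}\label{t.finite}
Let $\ch$ be a family of graphs with at most $h$ vertices each, where $h\ge2$. Then $\cf(\ch)$ has the rainbow property if and only if for every $2\le\ell\le h+1$ there is $H\in\ch$ with $H<G_{h,\ell}$. In this case
\[
f_{\cf(\ch)}(n,n)\le\exp\big(O_h(n^{h+2}\log n)\big).
\]
\end{theorem}

\begin{proof}
Suppose that $\cf(\ch)$ has the rainbow property, and fix $\ell$. By Example~\ref{e.cycle}, there are $t$ and $H\in\ch$ with $H<G_{t,\ell}$. The vertices $(i,x)$ of this copy use at most $h$ values of $x$, so $H<G_{h,\ell}$ by \eqref{eq.touch}.

Conversely, suppose that the condition holds. Then the graphs in $\cf(\ch)$ are $G_{h,\ell}$-free for $2\le\ell\le h$. A copy of $H\in\ch$ in $G_{h,h+1}$ misses some value of $i$, so $H<P_{h,h}$. Hence the graphs in $\cf(\ch)$ are also $P_{h,h}$-free, and Lemma~\ref{l.cycle} applies with $t=h$.
\end{proof}

\begin{remark}
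The first part of Theorem~\ref{t.abkk} is the case $\ch=\{H\}$. Indeed, $H<G_{h,2}$ means that the non-edges of $H$ form a matching. The interval graph $P_{h,h}$ is $C_4$-free, so $H<P_{h,h}$ leaves at most one non-edge. Conversely, $K_r$ and $K_r^-$ are induced subgraphs of every $G_{r,\ell}$.
\end{remark}

In general the bound in Theorem~\ref{t.finite} cannot be made subexponential.

\begin{example}
Let $\ch=\{K_{1,2,2},P_{3,2}\}$. Since $K_{1,2,2}<G_{3,2}$, and $P_{3,2}<G_{3,\ell}$ for $\ell\ge3$, the class $\cf(\ch)$ has the rainbow property. We show that for $n\ge4$,
\[
f_{\cf(\ch)}(n,n)>\binom{n-2}{\lfloor n/2\rfloor-1}.
\]
Let $S$ range over the subsets of $[n-2]$ of size $\lfloor n/2\rfloor-1$. Take two disjoint cliques $\{a_S\}_S$ and $\{b_S\}_S$, and further disjoint edges $x_iy_i$, $i\in[n-2]$. Join $a_S$ to $x_i$ for $i\in S$, and $b_S$ to $y_i$ for $i\notin S$.

The edges $x_iy_i$ lie in no triangle, and deleting them leaves a disjoint union of two split graphs. Each member of $\ch$ is connected, is not split, and has every edge in a triangle. So our graph belongs to $\cf(\ch)$.

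Consider the independent $n$-sets
\[
I_S=\{a_S,b_S\}\cup\{y_i:i\in S\}\cup\{x_i:i\notin S\}.
\]
Any independent $n$-set contains some $a_S$, some $b_T$, and one end of each edge $x_iy_i$. This forces $S\subseteq T$, so $S=T$. But $a_S$ and $b_S$ lie only in $I_S$, so the set is not rainbow.
\end{example}

\subsection{Powers of nowhere dense graphs}

A \emph{semi-ladder of order $t$} consists of vertices $a_1,\dots,a_t,b_1,\dots,b_t$ such that $a_i$ touches $b_j$ whenever $i>j$, but $a_i$ does not touch $b_i$. The graph $G_{t,\ell}$ contains one, with $a_i=i$ and $b_i=i+t$. So by Theorem~\ref{t.classes}, excluding a semi-ladder ensures the rainbow property. In fact it ensures a polynomial bound. The replacement step in the proof is in the spirit of \cite{PSZ}.

\begin{theorem}\label{t.ladder}
If $G$ has no semi-ladder of order $t$, then $f_G(n,n)\le(2n)^t$.
\end{theorem}

\begin{proof}
Let $I_1,\dots,I_k$ be independent $n$-sets, where $k=(2n)^t$. We work with coloured vertices $(v,j)$, where $v\in I_j$; such a pair touches whatever $v$ touches. Call a set $X$ of coloured vertices \emph{generic} if its colours are distinct, $|X|\ge2n$, and every vertex of $G$ touches either all of $X$ or fewer than $|X|/(2n)$ of its members.

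Every set $X_0$ with one member of each colour has a generic subset. If not, then for $i=1,\dots,t$ we can choose $b_i$ that touches a proper subset $X_i$ of $X_{i-1}$ with $|X_i|\ge|X_{i-1}|/(2n)$, and no other member of $X_{i-1}$. Choosing $a_i\in X_{i-1}\setminus X_i$ gives a semi-ladder of order $t$.

It follows that there is a colour $j$ such that each $(v,j)$, $v\in I_j$, lies in a generic set $X_v$. We replace the vertices $v$ of $I_j$ one at a time by members of $X_v$, keeping an independent $n$-set and using a new colour each time. When $v$ is to be replaced, the other $n-1$ current vertices do not touch $v$. Together they therefore touch fewer than $|X_v|/2$ members of $X_v$. Fewer than $n\le|X_v|/2$ members have a colour already used. So a replacement exists, and after $n$ steps the set is rainbow.
\end{proof}

The \emph{$d$-th power} $G^d$ joins the vertices at distance at most $d$ in $G$. Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk \cite{FPST} proved that for every nowhere dense class $\cc$ and every $d$ there is $t$ such that no $G^d$ with $G\in\cc$ has a semi-ladder of order $t$. The question of \cite{KKK} thus has a positive answer.

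\begin{corollary}
If $\cc$ is nowhere dense and $d$ is fixed, then $\{G^d:G\in\cc\}$ has the rainbow property, with $f(n,n)\le n^{O(1)}$ for $n\ge2$.
\end{corollary}

\section{$K_r^-$-free graphs}

All bipartite graphs are diamond-free, so Theorem~\ref{t.ladder} does not apply to $\cf(K_r^-)$ for $r\ge4$. Polynomial bounds hold nonetheless.

\begin{theorem}\label{t.kr}
For every $r\ge4$ there is $C_r$ such that the following hold whenever $2\le m\le n$.
\begin{enumerate}[(a)]
\item $f_{\cf(K_r^-)}(n,m)\le C_r(1+m^2/n)\,m^{r-2}/(\log m)^{r-3}$.
\item $f'_{\cf(K_r^-)}(n,m)\le C_r\,m^{r-2}/(\log m)^{r-3}$.
\item $f_{\cf(K_r^-)}(n,m)\le R\big((r-2)(m-1)+1,\,m\big)$.
\item If $n\ge m+\binom{R(r-1,m)}{r-2}$, then $f_{\cf(K_r^-)}(n,m)=R(r-1,m)$.
\end{enumerate}
\end{theorem}

Combining this with the lower bounds of Section 2, and with the inequality $R(s,m)\le\binom{s+m-2}{m-1}$, gives:

\begin{corollary}\label{c.sharp}
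Write $f$ for $f_{\cf(K_r^-)}$ and $f'$ for $f'_{\cf(K_r^-)}$.
\begin{enumerate}[(a)]
\item For fixed $r\ge4$ and $n\ge m^2$, the value $f(n,m)$ is $m^{r-2}$ up to a factor polylogarithmic in $m$. For $r=4$ it is $\Theta(m^2/\log m)$. The same is true of $f'(n,m)$ for all $n\ge m$.
\item For fixed $m\ge2$ and $r\to\infty$, we have $f(n,m)=r^{m-1+o(1)}$ uniformly in $n\ge m$.
\item For fixed $r\ge4$, we have $n^{r-2-o(1)}\le f(n,n)\le O(n^{r-1})$.
\end{enumerate}
\end{corollary}

The main point is that a large clique can be set aside without losing any colour.

\begin{lemma}\label{l.reserve}
Let $r\ge3$, $2\le m\le n$ and $k\ge1$. Suppose that $I_1,\dots,I_k$ are independent $n$-sets in a $K_r^-$-free graph $G$, having no rainbow independent $m$-set. Then for some $2\le m'\le m$ there are sets $I'_j\subseteq I_j$ of size $n'=n-m+m'$ that have no rainbow independent $m'$-set, and whose union contains no clique larger than $(r-2)(m'-1)$.
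\end{lemma}

\begin{proof}
We use induction on $m$. We may assume that $V(G)=\bigcup_jI_j$. If $\omega(G)\le(r-2)(m-1)$, take $m'=m$. Otherwise let $Q$ be a maximal clique with $|Q|>(r-2)(m-1)$.

A vertex $v\notin Q$ has a non-neighbour in $Q$. Hence $v$ has at most $r-3$ neighbours in $Q$, since $r-2$ of them would complete a $K_r^-$. Also, each $I_j$ has at most one vertex in $Q$.

Suppose that the sets $I_j\setminus Q$ have a rainbow independent $(m-1)$-set $X$. At most $(r-3)(m-1)$ vertices of $Q$ have a neighbour in $X$, and at most $m-1$ lie in a set $I_j$ whose colour is used by $X$. So some $u\in Q$ is of neither kind. It lies in some $I_j$, whose colour is therefore unused. Then $X\cup\{u\}$ is a rainbow independent $m$-set, a contradiction.

Thus no such $X$ exists. In particular $m-1\ge2$, since $I_1\setminus Q$ is nonempty. Apply the induction hypothesis to $(n-1)$-subsets of the sets $I_j\setminus Q$.
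\end{proof}

Next we make the sets disjoint. The case $b=1$ of the following is the argument on maximal rainbow sets used in \cite{ABKK}.

\begin{lemma}\label{l.disjoint}
Let $2\le m\le n$. If independent $n$-sets $I_1,\dots,I_k$ have no rainbow independent $m$-set, then there are pairwise disjoint sets $J_j\subseteq I_j$ of size $b=\lfloor(n-1)/(m-1)\rfloor$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint $J_j\subseteq I_j$ with $|J_j|\le b$, maximizing $\sum_j|J_j|$. If $|J_i|<b$, then $I_i\subseteq\bigcup_jJ_j$. Since $n>b(m-1)$, the set $I_i$ meets at least $m$ of the sets $J_j$. So it has a rainbow subset of size $m$, a contradiction.
\end{proof}

What remains is an induction on neighbourhoods, as in the bound of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} for Ramsey numbers.

\begin{lemma}\label{l.count}
Let $r\ge4$, $m\ge2$ and $b\ge1$. Let $J_1,\dots,J_k$ be pairwise disjoint independent $b$-sets in a $K_r^-$-free graph $G$. Suppose that they have no rainbow independent $m$-set, and that their union $U$ contains no clique larger than $rm$. Then
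\[
k=O_r\Big(\Big(1+\frac mb\Big)\frac{m^{r-2}}{(\log m)^{r-3}}\Big).
\]
\end{lemma}

\begin{proof}
Form $G^+$ from $G[U]$ by turning each $J_j$ into a clique. Independent sets of $G^+$ are rainbow, so $\alpha(G^+)<m$. For $2\le i\le r$ let $a_i$ be the largest size of a set $X\subseteq U$ such that $G[X]$ is $K_i^-$-free. Then $a_2\le rm$ and $a_r=kb$.

Let $i\ge3$, and let $G[X]$ be $K_i^-$-free. The neighbourhoods in $G[X]$ are $K_{i-1}^-$-free, so
\begin{equation}\label{eq.degree}
G^+[X]\text{ has maximum degree less than }a_{i-1}+b.
\end{equation}
Greedy colouring gives $a_i\le(m-1)(a_{i-1}+b)$, and hence $a_i+b\le m(a_{i-1}+b)$. This suffices for $m\le3$, so let $m\ge4$.

Put $C=2C_0+1$, with $C_0$ from Theorem~\ref{t.sparse}, and define
\[
d_2=rm+b,\qquad d_3=md_2,\qquad d_i=\frac{Cm}{\log m}\,d_{i-1}\quad(i\ge4).
\]
Then $d_i\ge2\sqrt m\,d_{i-1}$ for all $i\ge3$. We show by induction that $a_i+b\le d_i$. We already know this for $i=2,3$.

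Let $i\ge4$, and let $G[X]$ be $K_i^-$-free. By \eqref{eq.degree}, the degrees in $G^+[X]$ are at most $d_{i-1}$. The neighbourhood of $v$ in $G^+[X]$ consists of $Y=X\cap N_G(v)$ and fewer than $b$ further vertices. By \eqref{eq.degree} again, the degrees in $G^+[Y]$ are at most $d_{i-2}$. So this neighbourhood spans at most
\[
\tfrac12d_{i-1}d_{i-2}+bd_{i-1}\le2d_{i-1}d_{i-2}\le d_{i-1}^2/\sqrt m
\]
edges. By Theorem~\ref{t.sparse}, $G^+[X]$ has chromatic number at most $2C_0d_{i-1}/\log m$. Therefore
\[
a_i+b\le\frac{2C_0m}{\log m}\,d_{i-1}+b\le d_i.
\]
The lemma follows from $k\le d_r/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.kr}]
Let $I_1,\dots,I_k$ be independent $n$-sets in a $K_r^-$-free graph $G$, having no rainbow independent $m$-set. Take $m'$, $n'$ and $I'_j$ from Lemma~\ref{l.reserve}. Since $(n'-1)/(m'-1)\ge(n-1)/(m-1)$, Lemma~\ref{l.disjoint} gives pairwise disjoint sets $J_j\subseteq I'_j$ of size
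\[
b=\Big\lfloor\frac{n-1}{m-1}\Big\rfloor\ge\frac n{2m}.
\]

(a) Apply Lemma~\ref{l.count} to the sets $J_j$.

(b) If the $I_j$ are pairwise disjoint, apply Lemma~\ref{l.count} directly to the sets $I'_j$, with $m'$ in place of $m$ and $n'\ge m'$ in place of $b$. The bound follows, since $m'/\log m'\le2m/\log m$.

(c) Choosing one vertex from each $J_j$ shows that
\begin{equation}\label{eq.transversal}
\text{some }G'<G\text{ has }k\text{ vertices, }\ \alpha(G')<m\ \text{ and }\ \omega(G')\le(r-2)(m-1).
\end{equation}
Hence $k<R((r-2)(m-1)+1,m)$.

(d) The lower bound is in Theorem~\ref{t.abkk}. For the upper bound, suppose that $k=R(r-1,m)$. We choose distinct vertices $x_j\in I_j$ in turn, so that the chosen set $X$ contains no $K_{r-1}$. At step $j$, the set $X\cap I_j$ is rainbow and independent, so it has fewer than $m$ vertices. Each $(r-2)$-clique in $X$ has at most one common neighbour in $I_j$, because $G$ is $K_r^-$-free. Thus at most $m-1+\binom k{r-2}<n$ vertices of $I_j$ are unavailable, and $x_j$ can be chosen. In the end $X$ has $R(r-1,m)$ vertices and no $K_{r-1}$. So it contains an independent $m$-set, which is rainbow. This is a contradiction.
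\end{proof}

\section{Diamond-free graphs}\label{s.diamond}

We now examine the gap in Corollary~\ref{c.sharp}(c). Let $g(w)$ be the largest order of a diamond-free graph with $\alpha\le w$ and $\omega\le w$, and let
\[
\gamma=\limsup_{w\to\infty}\frac{\log g(w)}{\log w}.
\]
Then $1/\gamma$ is the \emph{Erd\H{o}s--Hajnal exponent} of the diamond (see \cite{EH,Gy}). That is, it is the supremum of all $\varepsilon$ such that every sufficiently large diamond-free graph on $M$ vertices has a clique or an independent set of size at least $M^\varepsilon$.

Disjoint cliques show that $g(w)\ge w^2$. In a diamond-free graph every neighbourhood is a disjoint union of cliques. So if $\alpha,\omega\le w$, then the degrees are less than $w^2$, and $g(w)\le w^3$. Thus $2\le\gamma\le3$, and we are not aware of better bounds.

\begin{theorem}\label{t.exponent}
We have $\phi_4=\gamma$, and $r-2\le\phi_r\le r-4+\gamma$ for all $r\ge4$.
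\end{theorem}

Together with Corollary~\ref{c.sharp}(c), this gives:

\begin{corollary}
The estimate $f_{\cf(K_r^-)}(n,n)=n^{r-2+o(1)}$ holds for every $r\ge4$ if and only if the Erd\H{o}s--Hajnal exponent of the diamond is $1/2$.
\end{corollary}

\begin{remark}
The collinearity graph of a generalized quadrangle of order $(s,s)$ is diamond-free, has more than $s^3$ vertices, and has clique number $s+1$. So a bound $f_{\cf(K_4^-)}(n,n)=O(n^\theta)$ with $\theta<3$ would produce a partial ovoid of size $s^{3/\theta-o(1)}$ in every such quadrangle.
\end{remark}

The substance of Theorem~\ref{t.exponent} is the inequality $\phi_4\ge\gamma$. To prove it, we start from a nearly extremal diamond-free graph and partition its vertices at random into sets somewhat larger than its independence number. We then split the maximal cliques at random so that these sets become independent, and show that every large independent set has many vertices in one of them. Random modification of the cliques of a graph is a device used by Dudek and R\"odl \cite{DR} and in \cite{MV}.

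We need one deterministic lemma. Its proof uses the fingerprint method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{l.containers}
Let $1<\beta\le2$. Let $L$ be a graph on a set $V$ of $M$ vertices, with $\alpha(L)=a$, such that
\begin{equation}\label{eq.hereditary}
\alpha(L[X])\ge a\,(|X|/M)^{1/\beta}\qquad\text{for all }X\subseteq V.
\end{equation}
Let $2\le p<M$ be an integer. Then there is a family $\cy$ of at most $M^{3p^3a}$ subsets of $V$, each of size at most $2p^{-\beta}M$, with the following property. If $S_1,\dots,S_p\subseteq V$ are pairwise disjoint and no edge joins two of them, then some $S_j$ is contained in a member of $\cy$.
\end{lemma}

\begin{proof}
Let $\Delta=p^{-\beta}M/a$. Given $S_1,\dots,S_p$, we build sets $F_j\subseteq S_j$, initially empty. Throughout, put
\[
X_i=V\setminus\bigcup_{j\ne i}N[F_j],
\]
so that $S_i\subseteq X_i$. As long as there are $i\ne j$ and $v\in S_j$ with $|N[v]\cap X_i|>\Delta$, add $v$ to $F_j$. Each step decreases $\sum_i|X_i|$ by more than $\Delta$. So there are at most $pM/\Delta\le p^3a$ steps. At the end, $S_j$ is contained in
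\[
Y_j=\{v\in X_j:\ |N[v]\cap X_i|\le\Delta\text{ for all }i\ne j\}.
\]

Suppose that $|Y_j|>2p^{-\beta}M$ for all $j$. For $j=1,\dots,p$ in turn, let $A_j$ be a largest independent subset of
\[
Y_j\setminus N[A_1\cup\dots\cup A_{j-1}].
\]
The set $A_1\cup\dots\cup A_{j-1}$ is independent, so it has at most $a$ vertices. Each of them touches at most $\Delta$ vertices of $Y_j\subseteq X_j$. Hence the displayed set has more than $p^{-\beta}M$ vertices, and $|A_j|>a/p$ by \eqref{eq.hereditary}. Then $A_1\cup\dots\cup A_p$ is an independent set of size greater than $a$, a contradiction.

Thus some $Y_j$ has size at most $2p^{-\beta}M$. Let $\cy$ consist of all sets of at most this size that arise as some $Y_j$. Each is determined by $j$ and by a list of at most $p^3a$ pairs (vertex, index). So $|\cy|\le p(pM+1)^{p^3a}\le M^{3p^3a}$.
\end{proof}

We also use two standard Chernoff bounds for a binomial variable $Z$:
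\[
\Pr[Z\le\mathbb EZ/2]\le e^{-\mathbb EZ/8},\qquad \Pr[Z\ge z]\le2^{-z}\quad\text{for }z\ge6\,\mathbb EZ.
\]

\begin{proof}[Proof of Theorem~\ref{t.exponent}]
Corollary~\ref{c.sharp} gives $\phi_r\ge r-2$. For the upper bound, let $g_i$ be the largest order of a $K_i^-$-free graph with $\alpha<n$ and $\omega\le rn$. Then $g_4\le g(rn)$. Considering neighbourhoods and colouring greedily gives $g_i+1\le n(g_{i-1}+1)$. By \eqref{eq.transversal},
\[
f_{\cf(K_r^-)}(n,n)\le g_r+1\le n^{r-4}\big(g(rn)+1\big),
\]
and so $\phi_r\le r-4+\gamma$.

It remains to show that $\phi_4\ge\gamma$, and for this we may assume that $\gamma>2$. Fix $\beta$ with $1<\beta<\gamma/2$. We shall prove that $\phi_4\ge2\beta$.

For arbitrarily large $w$ there is a diamond-free graph with $\alpha,\omega\le w$ and at least $w^{2\beta}$ vertices. Among its nonempty induced subgraphs choose $L$ maximizing $|V(L)|/\alpha(L)^\beta$. Write $V=V(L)$, $M=|V|$ and $a=\alpha(L)$. By maximality, $L$ satisfies \eqref{eq.hereditary}, and $M/a^\beta\ge w^\beta$. Hence
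\begin{equation}\label{eq.size}
M\ge(aw)^\beta\ge a^{2\beta}.
\end{equation}
All asymptotic statements below refer to $w\to\infty$, which forces $M\to\infty$.

Fix an integer $c$ with $c(1-1/\beta)>3$, and set
\begin{gather*}
D=2c^3\log M+1,\qquad p=\big\lceil(100D)^{1/(\beta-1)}\big\rceil,\qquad n=\lceil p^5a\log M\rceil,\\
q=\Big\lfloor\frac M{2n}\Big\rfloor,\qquad \mu=\Big\lfloor\frac n{2pD}\Big\rfloor.
\end{gather*}
The numbers $D$, $p$ and $n/a$ are $M^{o(1)}$. By \eqref{eq.size} we have $n\le M^{1/(2\beta)+o(1)}$, so $q\ge M/(4n)$ for large $w$. Also $p\ge100D$, so $\mu\ge n/(4pD)$. Using \eqref{eq.size} once more, we get
\begin{equation}\label{eq.parameters}
q\mu\ge M^{1-o(1)}\ge n^{2\beta-o(1)},\qquad \frac wq\le\frac{4wn}M\le M^{1/\beta-1+o(1)}.
\end{equation}

Call the maximal cliques of $L$ with at least two vertices \emph{lines}. As $L$ is diamond-free, each edge lies in exactly one line. So there are at most $M^2$ lines, each of size at most $w$. Given a partition $V=V_1\cup\dots\cup V_q$, call an edge of $L$ \emph{crossing} if its ends lie in different parts.

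\begin{claim}\label{cl.partition}
For large $w$ there is a partition $V=V_1\cup\dots\cup V_q$ such that:
\begin{enumerate}[(i)]
\item every part has at least $n$ vertices;
\item every line has at most $c$ vertices in each part;
\item every set that spans no crossing edge, and has at most $\mu$ vertices in each part, has fewer than $n/D$ vertices.
\end{enumerate}
\end{claim}

\begin{proof}
Place each vertex in a uniformly random part, independently. Each part has expected size at least $2n$, so (i) fails with probability at most $qe^{-n/4}=o(1)$. By \eqref{eq.parameters} and the choice of $c$, (ii) fails with probability at most $M^2q(w/q)^{c+1}=o(1)$.

For (iii), let $\cy$ be given by Lemma~\ref{l.containers}. For every independent set $A$ of $L$ and every $x\in N[A]\setminus A$, fix in advance a neighbour $\sigma_A(x)\in A$ of $x$. For $Y\in\cy$ let
\[
Z(Y,A)=\{x\in(Y\cap N[A])\setminus A:\ x\text{ and }\sigma_A(x)\text{ lie in the same part}\}.
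\]
Conditionally on the placement of $A$, the size of this set is binomial, with mean at most $|Y|/q\le8p^{-\beta}n$. Since $48p^{-\beta}n\ge48p^3a\log M$, we get
\[
\Pr\big[\,|Z(Y,A)|\ge48p^{-\beta}n\,\big]\le M^{-33p^3a}.
\]
There are at most $M^{3p^3a}(M+1)^a$ pairs $(Y,A)$. So we may fix a partition that satisfies (i) and (ii), and for which $|Z(Y,A)|<48p^{-\beta}n$ for all pairs.

Suppose that $S$ violates (iii), so that $|S|\ge n/D$. The pieces $S\cap V_j$ have size at most $n/(2pD)$. Combining them greedily, we obtain pairwise disjoint sets $S_1,\dots,S_p$, each a union of pieces and each of size between $n/(2pD)$ and $n/(pD)$. An edge between two of these sets would be crossing, so there is none. Hence some $S_i$ is contained in a set $Y\in\cy$.

Let $A$ be a maximal independent subset of $S_i$. Every $x\in S_i\setminus A$ lies in $N[A]$, and the edge $x\sigma_A(x)$ is not crossing. Thus $S_i\subseteq A\cup Z(Y,A)$, and
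\[
\frac n{2pD}\le a+48p^{-\beta}n\le49p^{-\beta}n.
\]
This gives $p^{\beta-1}\le98D$, contrary to the choice of $p$.
\end{proof}

Fix a partition as in the claim. For each line $K$ and each $j$, choose a uniformly random injection $K\cap V_j\to[c]$, independently. This is possible by (ii), and it defines a map $\psi_K:K\to[c]$ for every line. Let $G$ be the spanning subgraph of $L$ in which an edge $uv$ of the line $K$ is kept if and only if $\psi_K(u)=\psi_K(v)$.

Every $V_j$ is independent in $G$. Moreover $G$ is diamond-free. Indeed, two triangles of $G$ with a common edge lie in the line $K$ containing that edge. So $\psi_K$ is constant on their four vertices, which therefore form a clique in $G$.

For an $n$-set $S\subseteq V$, let $x(S)$ be the number of lines containing a crossing edge of $L[S]$. A crossing edge is kept with probability $1/c$, and different lines are treated independently. So if $x(S)\ge2cn\log M$, then $S$ is independent in $G$ with probability at most
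\[
(1-1/c)^{x(S)}\le M^{-2n}.
\]
There are at most $M^n$ sets $S$. Hence we may fix $G$ so that $x(S)<2cn\log M$ for every independent $n$-set $S$ of $G$.

Such a set $S$ has at most $c$ vertices on each line. It therefore spans at most $\binom c2x(S)\le c^3n\log M$ crossing edges of $L$. These edges form a graph on $S$ of average degree at most $D-1$. By Tur\'an's theorem, some subset of $S$ of size at least $n/D$ spans no crossing edge. By (iii), it follows that
\begin{equation}\label{eq.concentrated}
\text{every independent $n$-set of $G$ has more than $\mu$ vertices in some $V_j$.}
\end{equation}

Finally, by (i) we can choose an $n$-subset of each $V_j$. Take each of these subsets $\mu$ times. A rainbow set for the resulting $q\mu$ independent sets has at most $\mu$ vertices in each $V_j$. By \eqref{eq.concentrated} there is no rainbow independent $n$-set, so \eqref{eq.parameters} gives
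\[
f_{\cf(K_4^-)}(n,n)>q\mu\ge n^{2\beta-o(1)}.
\]
Since $n\to\infty$, we conclude that $\phi_4\ge2\beta$. Letting $\beta$ tend to $\gamma/2$ completes the proof.
\end{proof}

\end{document}
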